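# Singular π-weight and the attainment problem for hd and hL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a compact Hausdorff space whose π-weight is a singular cardinal λ has a discrete subspace of size λ. We then determine all implications between the attainment properties of hereditary density, and all those between the attainment properties of hereditary Lindelöf degree. This solves Monk's Problems 50 and 54. The separating examples come from cardinal arithmetic alone, which answers both problems posed by Rosłanowski and Shelah in *Forcing for hL and hd*. We also show that $2^{\aleph_0}\ge\aleph_{\omega_1}$ alone yields a regular space that does not attain its spread.

## 1. Introduction

All spaces are Hausdorff. We write $s,d,\pi,L,\mathrm{hd},\mathrm{hL}$ for spread, density, π-weight, Lindelöf degree, hereditary density and hereditary Lindelöf degree. A sequence of points is *left-separated* (*right-separated*) if each term has a neighbourhood containing no earlier (no later) term.

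For an infinite compact space $X$, both $\mathrm{hd}(X)$ and $\mathrm{hL}(X)$ can be written as suprema in several ways. Monk [M1, Problems 50 and 54] asked, for Stone spaces of Boolean algebras, for a complete description of the relations between the attainment of these suprema. The problems reduce to the following properties [M2], numbered as in [RS].

For $\lambda=\mathrm{hd}(X)$:

- (D8) some closed subspace has density λ;
- (D0) some subspace has density λ;
- (D7) some closed subspace has π-weight λ;
- (D5) there is a left-separated sequence of length λ.

For $\lambda=\mathrm{hL}(X)$:

- (L1) some open subspace has Lindelöf degree λ (in algebraic terms, some ideal has cofinality λ);
- (L7) there is a right-separated sequence of length λ;
- (L0) some subspace has Lindelöf degree λ.

A discrete subspace $D$ of size λ gives all of these properties, witnessed by $D$, $\overline D$ or $X\setminus(\overline D\setminus D)$.

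### Previous results

Monk proved (D8)⇒(D0)⇒(D7)⇒(D5) and (L1)⇒(L7). A singular spread λ is attained if $\operatorname{cf}\lambda=\omega$ (Hajnal and Juhász, see [J, Ch. 4]) or $2^{\operatorname{cf}\lambda}<\lambda$ (Shelah [Sh1]). Under the latter hypothesis all seven properties hold [RS, §1]. So GCH, together with the absence of inaccessible cardinals, excludes every counterexample.

Shelah [Sh3] used pcf theory to construct Boolean algebras with unattained spread from suitable failures of GCH. Rosłanowski and Shelah [RS, §§3–4] forced algebras showing (L7)⇏(L1) and (D5)⇏(D7). In each case they asked whether an example follows from cardinal arithmetic.

Monk's survey [M2] lists as open (D7)⇒(D0), (D0)⇒(D8), and all four implications involving (L0). Of these, (L1)⇒(L0) is immediate in the formulation above, and (D7)⇒(D0) follows from a theorem of Juhász and Shelah, (F2) below.

For discrete subspaces of a compact space $X$, the known general bounds are (F1) and (F3) below, and the theorem that the *square* $X^2$ has a discrete subspace of size $d(X)$ [JSz2, Sh4]. When $\pi(X)$ or $d(X)$ is a singular cardinal λ, these give discrete subspaces of $X$ only of each size less than λ.

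### New results

**Theorem A.** *If λ is singular and $X$ is compact with $\pi(X)\ge\lambda$, then $X$ has a discrete subspace of size λ. In particular, this holds if $d(X)=\lambda$.*

No cardinal arithmetic is assumed. Singularity matters: a compact Suslin line has π-weight $\aleph_1$ and countable spread.

**Theorem B.** *Every infinite compact space satisfies*
$$(\mathrm{D8})\Leftrightarrow(\mathrm{D0})\Leftrightarrow(\mathrm{D7})\Rightarrow(\mathrm{D5}),\qquad(\mathrm{L1})\Rightarrow(\mathrm{L7})\Rightarrow(\mathrm{L0}).$$
*If $\mathrm{hd}(X)$ is regular, all four D-properties are equivalent. If it is singular, the first three hold exactly when $X$ has a discrete subspace of size $\mathrm{hd}(X)$.*

**Theorem C.** *Let μ be singular of cofinality θ, with $\nu^{<\theta}<\mu$ for all $\nu<\mu$. Suppose that $\mu^+=\operatorname{cf}\lambda<\lambda\le2^\theta$. Then there are compact zero-dimensional spaces $K^{\le}$ and $K^{\ge}$, each with weight, spread, hd and hL equal to λ, such that:*

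1. *$K^{\le}$ satisfies (L7), but neither (L1) nor (D5);*
2. *$K^{\ge}$ satisfies (D5) and (L0), but neither (D7) nor (L7).*

For example, the single inequality $2^{\aleph_0}\ge\aleph_{\omega_{\omega+1}}$ suffices, with $\mu=\aleph_\omega$. Thus Theorem C answers both questions of [RS]. It also shows that no one-way arrow in Theorem B can be reversed, even for Boolean algebras. **Theorems B and C together solve Monk's two problems.**

Even the weakest form of attainment of hL can fail. A *Luzin set* is a subset of the Cantor set that meets every nowhere dense set in a countable set.

**Theorem D.** *If $\omega<\operatorname{cf}\lambda<\lambda$ and there is a Luzin set of size λ, then some compact zero-dimensional space of weight and spread λ fails (L0).*

Consequently, after adding $\aleph_{\omega_{\omega+1}}$ Cohen reals, each of the three patterns for hd and the four patterns for hL allowed by Theorem B occurs in a Boolean algebra.

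The last result concerns the original sup = max problem, in which compactness is not required. Roitman [Ro] obtained a zero-dimensional counterexample at $\aleph_{\omega_1}$ from a large continuum together with a first countable Luzin space. The second hypothesis can be removed.

**Theorem E.** *If θ is regular and $\theta^+=\operatorname{cf}\lambda<\lambda\le2^\theta$, then there is a zero-dimensional space of size and spread λ with no right-separated sequence of length λ, and hence no discrete subspace of size λ.*

Shelah's positive theorem holds for all zero-dimensional spaces ([Sh1]; see the proof in [RS, §1]). So when θ is regular, $\operatorname{cf}\lambda=\theta^+$ and $2^\theta=2^{\theta^+}$, his condition $2^{\operatorname{cf}\lambda}<\lambda$ is necessary as well as sufficient for this class.

## 2. Preliminaries

We use the following facts about infinite compact spaces $X$.

**(F1)** $\mathrm{hd}(X)\le s(X)^+$ (Šapirovskiĭ [Ša]).

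**(F2)** $X$ has a dense subspace of density $\pi(X)$ (Juhász–Shelah [JS]).

**(F3)** If $X$ has no discrete subspace of size λ, then $d(X)\le\lambda$. This follows from the inequality $d(X)\le s(X)\cdot\hat F(X)$ of Juhász and Szentmiklóssy [JSz1]. Here $\hat F(X)$ is the least cardinal that is not the length of a free sequence, and free sequences are discrete.

Recall also that a space of density at least λ contains a left-separated sequence of length λ. The next lemma is Arhangel'skiĭ's free sequence argument.

**Lemma 1.** *If λ is regular and a compact space $X$ has a left-separated sequence $\langle x_\alpha:\alpha<\lambda\rangle$, then $X$ has a closed subspace of density λ.*

*Proof.* The sets $F_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$ strictly increase, so their union $F$ has density λ. If $F$ is closed we are done.

Otherwise fix $x\in\overline F\setminus F$. For $\xi<\lambda$ recursively choose $\alpha_\xi<\lambda$, an open $U_\xi\ni x$ and $y_\xi\in F$ such that
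$$\{y_\eta:\eta<\xi\}\subseteq F_{\alpha_\xi},\qquad \overline{U_\xi}\cap F_{\alpha_\xi}=\emptyset,\qquad y_\xi\in\bigcap_{\eta\le\xi}\overline{U_\eta}.$$
The point $y_\xi$ exists by compactness, because by regularity of λ a single $F_\alpha$ meets all finite intersections of the sets $U_\eta$, $\eta\le\xi$.

The open set $X\setminus(F_{\alpha_\xi}\cup\overline{U_{\xi+1}})$ isolates $y_\xi$ among these points. So they form a discrete set of size λ, whose closure has density λ. ∎

## 3. Proof of Theorem A

Let $\kappa=\operatorname{cf}\lambda<\lambda$ and let $X$ be compact. Write $G\Subset U$ if $G,U$ are nonempty open sets with $\overline G\subseteq U$.

For a family $\mathcal U$ of nonempty open sets, let $\|\mathcal U\|$ be the least size of a family of nonempty open sets such that every member of $\mathcal U$ contains one of them. This quantity is monotone, and it is subadditive:
$$\Big\|\bigcup_t\mathcal U_t\Big\|\le\sum_t\|\mathcal U_t\|.$$
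For $C\subseteq X$ put
$$\rho(C)=\|\{U\text{ open}:U\cap C\ne\emptyset\}\|.$$
If $V$ is open, then $\rho(V)\ge\pi(V)$.

### 3.1. Separation in one direction suffices

**Lemma 2.** *For $\xi<\kappa$ let $C_\xi\subseteq V_\xi$, where $V_\xi$ is open and $C_\xi\cap\overline{V_\eta}=\emptyset$ for $\eta<\xi$. Suppose that for each $\theta<\lambda$ we have $\rho(C_\xi)>\theta$ for unboundedly many ξ. Then $X$ has a discrete subspace of size λ.*

*Proof.* We adapt Šapirovskiĭ's construction of π-bases (see [T2]). Fix a strictly increasing sequence of successor cardinals $\theta_\xi>\kappa$, $\xi<\kappa$, cofinal in λ. Passing to a subsequence of the pairs $(C_\xi,V_\xi)$, assume $\rho(C_\xi)>\theta_\xi$.

Order the pairs $t=(\xi,\alpha)$, with $\xi<\kappa$ and $\alpha<\theta_\xi^+$, lexicographically. We recursively choose $G_t\Subset U_t$. At stage $t=(\xi,\alpha)$, let $\mathcal A_t$ consist of all finite intersections of the sets
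$$X\setminus\overline{V_\eta}\quad(\eta<\kappa),\qquad G_s,\ X\setminus\overline{U_s}\quad(s<t).$$
Since $|\mathcal A_t|\le\theta_\xi$, some open set $O$ meets $C_\xi$ and contains no nonempty member of $\mathcal A_t$. Choose $G_t\Subset U_t\Subset O\cap V_\xi$ with $G_t\cap C_\xi\ne\emptyset$.

Now fix $t=(\xi,\alpha)$, a finite $F\subseteq\xi$, and $t<s_1<\dots<s_n$. The set $G_t\setminus\bigcup_{\eta\in F}\overline{V_\eta}$ is a nonempty member of $\mathcal A_{s_1}$. Removing $\overline{U_{s_1}}$ leaves a nonempty member of $\mathcal A_{s_2}$, and so on. By compactness there is a point
$$y_t\in\overline{G_t}\setminus\Big(\bigcup_{\eta<\xi}V_\eta\cup\bigcup_{s>t}U_s\Big).$$

Put $O_\xi=\bigcup_\alpha U_{(\xi,\alpha)}\subseteq V_\xi$ and $Z_\xi=O_\xi\setminus\bigcup_{\eta\ne\xi}O_\eta$. The space $Z_\xi$ is locally compact and contains the left-separated sequence $\langle y_{(\xi,\alpha)}:\alpha<\theta_\xi^+\rangle$. Applying (F1) to its one-point compactification gives $s(Z_\xi)\ge\theta_\xi$. As $\theta_\xi$ is a successor, $Z_\xi$ has a discrete subspace of size $\theta_\xi$. The open sets $O_\xi$ show that the union of these subspaces is discrete. ∎

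### 3.2. Reduction

Assume from now on that $\pi(X)\ge\lambda$ and that $X$ has no discrete subspace of size λ. If $\pi(X)>\lambda$, then (F2) and Lemma 1 give a closed subspace of density $\lambda^+$, contrary to (F3). So $\pi(X)=\lambda$.

There is a nonempty open set $V$ all of whose nonempty open subsets have π-weight λ. Otherwise there would be a disjoint family of nonempty open sets of π-weight less than λ with dense union. It has fewer than λ members, so their π-weights are unbounded in λ. Choose κ of them with increasing π-weights cofinal in λ. Then Lemma 2 applies with $C_\xi=V_\xi$, a contradiction.

Replacing $X$ by $\overline V$, we obtain:

**(1)** Every nonempty open subset of $X$ has π-weight λ.

By Lemma 2 again, there is no disjoint family of κ nonempty open sets. Taking a maximal disjoint refinement gives:

**(2)** Every family of open sets with dense union has a subfamily of size less than κ with dense union.

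### 3.3. Thick sets

A *pair* is $p=(G_p,U_p)$ with $G_p\Subset U_p$. For a set $P$ of pairs and an open set $V$, put
$$\|P\|=\|\{U_p:p\in P\}\|,\qquad P|V=\{p\in P:G_p\cap V\ne\emptyset\}.$$
Call $P$ *thick* if $\|P|V\|=\lambda$ for every nonempty open $V$. By (1), the set of all pairs is thick.

**Lemma 3.** *Let $\mathcal P$ be a family of at most $\kappa^+$ thick sets, and $\mathcal A$ a family of at most $\kappa^+$ open sets. There is a nonempty open set $W$ such that, for every $P\in\mathcal P$, the set*
$$P[W]=\{p\in P:\text{there is no }A\in\mathcal A\text{ with }\emptyset\ne G_p\cap A\subseteq\overline W\}$$
*is thick.*

*Proof.* Take a π-base consisting of λ regular open sets, and split it into κ parts of size less than λ. Some part $\mathcal W$ has $\|\mathcal W\|>\kappa^+$.

Suppose that no $W\in\mathcal W$ works. For each one, choose $P_W\in\mathcal P$ and a nonempty open $V_W$ with $\|P_W[W]|V_W\|<\lambda$. Bound this cardinal by a term $\theta_W$ of a fixed κ-sequence of cardinals cofinal in λ. There are at most $\kappa^+$ possible values of $(P_W,\theta_W)$. So, shrinking $\mathcal W$ while keeping $\|\mathcal W\|>\kappa^+$, we may assume that this value is always $(P,\theta)$.

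The set $Q=\bigcup_{W\in\mathcal W}P[W]|V_W$ satisfies $\|Q\|\le|\mathcal W|\cdot\theta<\lambda$. Since $P$ is thick, the sets $G_p$ with $p\in P\setminus Q$ have dense union. By (2), there is $R\subseteq P\setminus Q$ of size less than κ with $\bigcup_{p\in R}G_p$ dense.

Given $W\in\mathcal W$, take $p\in R$ with $G_p\cap V_W\ne\emptyset$. Since $p\notin Q$, we have $p\notin P[W]$. Hence some nonempty set $G_p\cap A$, with $A\in\mathcal A$, is contained in $\overline W$, and so in the regular open set $W$. It follows that $\|\mathcal W\|\le|R|\cdot|\mathcal A|\le\kappa^+$, a contradiction. ∎

We now construct sets $W'_\delta\Subset W_\delta$ for $\delta<\kappa^{++}$, and thick sets $P_s$ for finite $s\subseteq\kappa^{++}$. Let $P_\emptyset$ be the set of all pairs. At stage δ, let $\mathcal A_\delta$ be the closure under finite unions and intersections of
$$\{X\}\cup\{W'_\gamma,\ X\setminus\overline{W_\gamma}:\gamma<\delta\}.$$
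Apply Lemma 3 to $\mathcal A_\delta$ and $\{P_s:s\subseteq\delta\text{ finite}\}$ to obtain $W_\delta$. Put $P_{s\cup\{\delta\}}=P_s[W_\delta]$ for these $s$, and choose any $W'_\delta\Subset W_\delta$.

Removing the sets $\overline{W_\delta}$, $\delta\in s$, one at a time in increasing order shows:

**(3)** If $s\ne\emptyset$, $p\in P_s$, $A\in\mathcal A_{\min s}$ and $G_p\cap A\ne\emptyset$, then $G_p\cap A\not\subseteq\bigcup_{\delta\in s}\overline{W_\delta}$.

### 3.4. The dichotomy

Let $S=\{\delta<\kappa^{++}:\operatorname{cf}\delta=\kappa^+\}$. We will find closed sets $C_\xi$, $\xi<\kappa$, such that

**(4)** $\rho(C_\xi)=\lambda$ and $C_\xi\cap\overline{\bigcup_{\eta>\xi}C_\eta}=\emptyset$ for all ξ.

Normality then supplies sets $V_\xi$ as in Lemma 2, which gives the final contradiction.

**Case 1.** *There are $\delta\in S$ and a nonempty open set $V$ such that, for every $\gamma<\delta$, finitely many of the sets $W'_\varepsilon$ with $\gamma\le\varepsilon<\delta$ cover $V$.*

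Choose nonempty finite sets $s_\xi\subseteq\delta$ for $\xi<\kappa$, with $\max s_\eta<\min s_\xi$ for $\eta<\xi$, such that each $H_\xi=\bigcup_{\varepsilon\in s_\xi}W'_\varepsilon$ contains $V$. Put
$$C_\xi=\bigcap_{\eta<\xi}\overline{H_\eta}\ \setminus\bigcup_{\varepsilon\in s_\xi}W_\varepsilon .$$
This closed set is disjoint from $\overline{H_\xi}$, which contains all later $C_\eta$.

Let $p\in P_{s_\xi}|V$. Every finite intersection of the sets $H_\eta$, $\eta<\xi$, belongs to $\mathcal A_{\min s_\xi}$. It also contains $V$, so it meets $G_p$. By (3) and compactness, $\overline{G_p}$ meets $C_\xi$, and hence so does $U_p$. Therefore $\rho(C_\xi)\ge\|P_{s_\xi}|V\|=\lambda$, and (4) holds.

**Case 2.** *Otherwise.*

For $\delta\in S$ choose $O_\delta\Subset W'_\delta$, and for $\gamma<\delta$ put
$$C(\gamma,\delta)=\overline{O_\delta}\ \setminus\bigcup_{\gamma\le\varepsilon<\delta}W'_\varepsilon .$$
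Every nonempty open $U\subseteq O_\delta$ meets some $C(\gamma,\delta)$. Indeed, take $G\Subset U$. For some γ, no finitely many of the sets $W'_\varepsilon$, $\gamma\le\varepsilon<\delta$, cover $G$. By compactness, all of them together do not cover $\overline G$.

By (1) and subadditivity,
$$\lambda\le\sum_{\gamma<\delta}\rho(C(\gamma,\delta)).$$
Since $|\delta|=\kappa^+<\lambda$, the terms have supremum λ. They are nondecreasing in γ, and $\operatorname{cf}\delta>\operatorname{cf}\lambda$. Hence $\rho(C(\gamma_\delta,\delta))=\lambda$ for some $\gamma_\delta<\delta$.

By Fodor's lemma there are γ and an increasing sequence $\langle\delta_\xi:\xi<\kappa\rangle$ in $S$ with $\gamma_{\delta_\xi}=\gamma$ for all ξ. Put $C_\xi=C(\gamma,\delta_\xi)$. The open set $W'_{\delta_\xi}$ contains $C_\xi$ and misses all later $C_\eta$. So (4) holds again, and Theorem A is proved. ∎

## 4. Proof of Theorem B

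If $\lambda=\omega$, all the properties hold, since $X$ has an infinite discrete subspace. Assume $\lambda>\omega$.

**Hereditary density.** The implications (D8)⇒(D0)⇒(D5) are immediate, and (F2) gives (D7)⇒(D0). If $d(Y)=\lambda$, then $\lambda\le\pi(\overline Y)\le\mathrm{hd}(X)$ by (F2), so (D0)⇒(D7).

For regular λ, Lemma 1 gives (D5)⇒(D8). For singular λ, (D7) and Theorem A give a discrete subspace of size λ, and hence (D8).

**Hereditary Lindelöf degree.** An open set $O$ with $L(O)=\lambda$ is not a union of fewer than λ compact sets. So we can choose $x_\alpha\in U_\alpha\Subset O$ for $\alpha<\lambda$ with $x_\alpha\notin\bigcup_{\beta<\alpha}\overline{U_\beta}$. This proves (L1)⇒(L7).

Now assume (L7). Identify the right-separated subspace with the ordinal λ. We obtain a regular space $Y$ in which initial segments are open. If λ is regular, then $L(Y)=\lambda$.

Suppose that $\kappa=\operatorname{cf}\lambda<\lambda$. Choose strictly increasing regular cardinals $\chi_i>\kappa$, $i<\kappa$, cofinal in λ, and put $A_i=[\sup_{j<i}\chi_j,\chi_i)$. We use the following observation. If a subset of regular size χ has no complete accumulation point in a space, then that space has Lindelöf degree at least χ.

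If unboundedly many $A_i$ have no complete accumulation point in $Y$, then $L(Y)=\lambda$.

Otherwise, for all large $i$, the set $A_i$ has a complete accumulation point $z_i\in Y$. Intersect $A_i$ with a neighbourhood of $z_i$ whose closure in $Y$ is contained in $z_i+1$. This gives $B_i\subseteq A_i$ of size $\chi_i$ with $\overline{B_i}$ bounded in λ. Choose an unbounded set $I$ of such indices with $\sup\overline{B_i}<\min A_j$ for $i<j$ in $I$. Let $Y'=\bigcup_{i\in I}B_i$.

Fix $i\in I$. Points of $B_j$ with $j>i$ lie outside $\overline{B_i}$. Points of $B_j$ with $j\le i$ have neighbourhoods of size less than $\chi_i$. So $B_i$ has no complete accumulation point in $Y'$. Hence $L(Y')=\lambda$, and (L0) holds. ∎

## 5. Proof of Theorem C

We take Todorčević's topologies on a scale [T1] and replace each point by a Cantor cube, in the manner of Fedorchuk's resolutions. Scales were applied to unattained spread in [Sh3].

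Put $\kappa=\mu^+$. The hypotheses give $\mu^{<\theta}=\mu$, and hence $\kappa^{<\theta}=\kappa$. In this section $k,m,n$ range over θ.

### 5.1. The scale

By Shelah's scale theorem [Sh2, Ch. II], there are increasing regular cardinals $\mu_n$ cofinal in μ and a sequence $\langle f_i:i<\kappa\rangle$ that is strictly increasing and cofinal in $\prod_n\mu_n$ modulo bounded subsets of θ. Restricting to an unbounded set of coordinates, assume
$$\mu_n>\theta+\Big|\prod_{m<n}\mu_m\Big|.$$
Let $\Delta(i,j)$ be the first coordinate at which $f_i$ and $f_j$ differ. Inequalities between functions below are pointwise. Note that $f_i\le f_j$ implies $i\le j$.

**Lemma 4.** *If $I\subseteq\kappa$ has size κ, then for every sufficiently large $n$ there are $i<j$ in $I$ with $f_i\le f_j$ and $\Delta(i,j)=n$.*

*Proof.* For each $n$, let $I_n\subseteq I$ contain exactly one index for each restriction $f_i{\restriction}(n+1)$, $i\in I$. Put
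$$g(m)=\sup\Big\{f_i(m):i\in\bigcup_{n<m}I_n\Big\}<\mu_m .$$
There are $n_0$ and $J\subseteq I$ of size κ such that $f_j(m)>g(m)$ for all $j\in J$ and $m\ge n_0$.

The functions indexed by $J$ are cofinal. So for all sufficiently large $n\ge n_0$, the set $\{f_j(n):j\in J\}$ is unbounded in $\mu_n$. There are fewer than $\mu_n$ restrictions to $n$. Hence some $j',j\in J$ satisfy $f_{j'}{\restriction}n=f_j{\restriction}n$ and $f_{j'}(n)<f_j(n)$.

Take $i\in I_n$ with $f_i{\restriction}(n+1)=f_{j'}{\restriction}(n+1)$. For $m>n$ we have $f_i(m)\le g(m)<f_j(m)$, so $i,j$ are as required. ∎

### 5.2. The spaces

Let $\trianglelefteq$ be either $\le$ or $\ge$. Define
$$N_n(i)=\{j<\kappa:f_j\trianglelefteq f_i,\ f_j{\restriction}n=f_i{\restriction}n\},\qquad R_n(i)=N_n(i)\setminus N_{n+1}(i).$$
The sets $R_n(i)$ partition $N_0(i)\setminus\{i\}$. Let $\mathcal A$ be the smallest algebra of subsets of κ that contains all $N_n(i)$ and is closed under unions of fewer than θ sets. Then $|\mathcal A|\le\kappa$, and:

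**(5)** For $a\in\mathcal A$ and $i<\kappa$, for all large $n$ the set $N_n(i)$ is contained in $a$ or disjoint from $a$.

As θ is regular, it is enough to check this for $a=N_m(j)$. If $i\in a$, then $N_m(i)\subseteq a$ by transitivity. If $i\notin a$, then a single coordinate of $f_i$ witnesses this, and any larger $n$ works.

Choose increasing cardinals $\chi_i\ge\kappa$, $i<\kappa$, cofinal in λ. Let $K_i$ be pairwise disjoint copies of the Cantor cubes $2^{\chi_i}$, and let $T=\bigcup_iK_i$. Since $\chi_i\le2^\theta$, the Hewitt–Marczewski–Pondiczery theorem gives a dense set $\{e^i_k:k<\theta\}$ in $K_i$. Fix $v:\theta\to\theta$ taking each value unboundedly often.

For $a\in\mathcal A$, and for clopen $c\subseteq K_i$, put
$$\widehat a=\bigcup_{j\in a}K_j,\qquad c^*=c\cup\bigcup\big\{\widehat{R_n(i)}:e^i_{v(n)}\in c\big\}.$$
For fixed $i$, the map $c\mapsto c^*$ is a Boolean embedding into the power set of $\widehat{N_0(i)}$. Writing $\widehat{\mathcal A}=\{\widehat a:a\in\mathcal A\}$, we have:

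**(6)** $c^*\setminus\widehat{N_n(i)}\in\widehat{\mathcal A}$ for every $n$ and every clopen $c\subseteq K_i$.

Let $B$ be the algebra of subsets of $T$ generated by all the sets $\widehat a$ and $c^*$. Let $K=K^{\trianglelefteq}$ be its Stone space. Since $B$ separates the points of $T$, we regard $T$ as a subset of $K$. We also identify members of $B$ with clopen subsets of $K$.

For every $b\in B$ and $i<\kappa$, the set $b\cap K_i$ is clopen in $K_i$, and
$$b\cap\widehat{N_n(i)}=(b\cap K_i)^*\cap\widehat{N_n(i)}\quad\text{for all large }n.$$
It suffices to check this for generators. For $\widehat a$ it is (5), and for $c^*$ with $c\subseteq K_i$ it is trivial. For $c^*$ with $c\subseteq K_j$ and $j\ne i$, choose $m$ with $i\notin N_m(j)$ and use (6) and (5).

It follows that the ultrafilters containing every $\widehat{N_n(i)}$ are exactly the points of $K_i$. Thus $K_i$ is closed in $K$ and keeps its original topology. Moreover, the sets $c^*\cap\widehat{N_n(i)}$ with $x\in c$ form a neighbourhood base at each $x\in K_i$.

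An ultrafilter in $K\setminus T$ omits some $\widehat{N_n(i)}$ for every $i$. By (6), it has a neighbourhood base contained in $\widehat{\mathcal A}$. So $K\setminus T$ has weight at most κ. Since $\kappa=\operatorname{cf}\lambda$, we obtain:

**(7)** If $|I|<\kappa$, then $(K\setminus T)\cup\bigcup_{i\in I}K_i$ has a network of size less than λ. In particular, its hd and hL are less than λ.

**Lemma 5.** *Let $I\subseteq\kappa$ have size κ, and for $i\in I$ let $O_i\subseteq K$ be an open set meeting $K_i$. Then $K_j\subseteq O_i$ for some $i,j\in I$, where $j<i$ if $K=K^{\le}$, and $j>i$ if $K=K^{\ge}$.*

*Proof.* Each $O_i$ contains a set $c_i^*\cap\widehat{N_{m_i}(i)}$ with $c_i\subseteq K_i$ nonempty and clopen. Choose $k_i$ with $e^i_{k_i}\in c_i$. Shrinking $I$, assume that $m_i=m$ and $k_i=k$ are constant.

Apply Lemma 4 with a sufficiently large $n\ge m$ such that $v(n)=k$. It gives $i,j\in I$, in the stated order, with $j\in R_n(i)$. Then $K_j\subseteq c_i^*\cap\widehat{N_m(i)}\subseteq O_i$. ∎

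### 5.3. The attainment properties

Choose discrete sets $D_i\subseteq K_i$ of size $\chi_i$. Since $|B|=\lambda$, the weight, spread, hd and hL of $K$ all equal λ.

*Both spaces satisfy (L0).* Each $D_i$ is closed and discrete in $\bigcup_iD_i$, so this union has Lindelöf degree λ.

*Both spaces fail (L1) and (D7).* Let $O$ be open. By Lemma 5 with all $O_i=O$, fewer than κ of the sets $K_i$ meet $O$ without being contained in it. So $O$ is the union of at most κ compact sets and a subspace of a space as in (7). Thus $L(O)<\lambda$. In particular, $K$ has no discrete subspace of size λ, and (D7) fails by Theorem A.

*$K^{\le}$ satisfies (L7), and $K^{\ge}$ satisfies (D5).* Enumerate each $D_i$ in order type $\chi_i$ and concatenate these sequences in the order of $i$. The result has length λ. The neighbourhood $\widehat{N_0(i)}$ of $K_i$ misses all later $K_j$ in $K^{\le}$, and all earlier $K_j$ in $K^{\ge}$. So the sequence is right-separated in the first case and left-separated in the second.

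*$K^{\le}$ fails (D5), and $K^{\ge}$ fails (L7).* Suppose there were such a separated sequence of length λ. By (7) and $\operatorname{cf}\lambda=\kappa$, it has a subsequence of length κ whose terms lie in sets $K_i$ with strictly increasing $i$. Applying Lemma 5 to their separating neighbourhoods gives a contradiction. ∎

## 6. Proof of Theorem D

Let $\kappa=\operatorname{cf}\lambda$. Choose $R\subseteq\mathbb R$ of size κ, and infinite cardinals $\chi_r<\lambda$, $r\in R$, with supremum λ. Give $Z=\mathcal P(\mathbb Q)$ the Cantor set topology, and fix an enumeration of $\mathbb Q$ in type ω.

For $r\in R$ let $E_r=\mathcal P(\mathbb Q\cap(-\infty,r))$. This is a Cantor set, in which the sets with supremum $r$ are comeagre. Choose $A_r\subseteq E_r$ of size $\chi_r$, Luzin relative to $E_r$ and consisting of sets with supremum $r$. The sets $A_r$ are pairwise disjoint. Let $A$ be their union.

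For $a\in A_r$, partition $Z\setminus\{a\}$ into open sets $U_a^0$ and $U_a^1$ as follows. Put $z\in U^0_a$ if the first enumerated rational at which $z$ and $a$ differ is less than $r$, and $z\in U_a^1$ otherwise. Then $U_a^1\cap E_r=\emptyset$. Changing $a$ at a single late rational, either below $r$ or in $[r,t)$, shows:

**(8)** If $a\in A_r$ and $r<t\in R$, then every neighbourhood of $a$ meets both $U_a^0\cap E_t$ and $U_a^1\cap E_t$.

Let
$$K=\big\{(z,\epsilon)\in Z\times2^A:z\in U_a^{\epsilon(a)}\cup\{a\}\text{ for all }a\in A\big\},$$
and let $\varphi:K\to Z$ be the projection. The set $K$ is closed, so it is compact and zero-dimensional, of weight at most λ.

Over $Z\setminus A$, the map φ is a homeomorphism. Over $a\in A$ there are two points $a^0,a^1$. A neighbourhood base at $a^e$ consists of the sets $\{a^e\}\cup\varphi^{-1}(V\cap U_a^e)$, where $V$ is an open neighbourhood of $a$. Each set $\{a^1:a\in A_r\}$ is discrete, so the weight, spread and hL of $K$ equal λ.

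Let $Y\subseteq K$, and fix a countable base $\mathcal V$ of $Z$. For $V\in\mathcal V$, let $r(V)$ be the least $r\in R$ with $\varphi[Y]\cap V\cap A_r\ne\emptyset$, if there is a least one. Since $\kappa>\omega$,
$$\sigma=\kappa+\sup\{\chi_{r(V)}:r(V)\text{ is defined}\}<\lambda.$$
We show that $L(Y)\le\sigma$.

Let $\mathcal U$ be a cover of $Y$ by open subsets of $K$. Call a set *small* if at most σ members of $\mathcal U$ cover it. The second countable set $Y\setminus\varphi^{-1}(A)$ is small. So it suffices to show that each $Y_t=Y\cap\varphi^{-1}(A_t)$ is small.

Suppose that $Y_t$ is not small. Remove from $Z$ all $V\in\mathcal V$ for which $Y_t\cap\varphi^{-1}(V)$ is small, and call the remaining closed set $P$. Then $P\subseteq E_t$, and $Y_t\setminus\varphi^{-1}(P)$ is small. Hence $P\cap A_t$ is uncountable. By the Luzin property, there is $V\in\mathcal V$ with $\emptyset\ne V\cap E_t\subseteq P$. In particular, $\varphi[Y]$ meets $V\cap A_t$.

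Suppose also that $a^e\in Y$ for some $a\in V\cap A_r$ with $r<t$. A member of $\mathcal U$ containing $a^e$ contains $\varphi^{-1}(V'\cap U_a^e)$ for some open $V'$ with $a\in V'\subseteq V$. So the open set $V'\cap U_a^e$ misses $P$. But by (8) it meets $V\cap E_t\subseteq P$. Hence there is no such point.

Thus $t=r(V)$ and $|Y_t|\le\sigma$. So $Y_t$ is small, a contradiction. ∎

## 7. Proof of Theorem E

Put $\kappa=\theta^+$. We need a colouring $c:[\kappa]^2\to\theta$ with the following property.

**(9)** Given pairwise disjoint finite sets $a_\xi\subseteq\kappa$, points $j_\xi\in a_\xi$ ($\xi<\kappa$), and $k<\theta$, there are $\xi,\eta$ with $\max a_\xi<j_\eta$ and $c(i,j_\eta)=k$ for all $i\in a_\xi$.

For $\theta>\omega$, this follows from Shelah's principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\omega)$, which holds at successors of uncountable regular cardinals (see [Ri]). It provides a colouring with κ colours such that, in any family of κ disjoint finite sets, each colour is taken constantly on $a\times b$ for some members $a,b$ with $\max a<\min b$.

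For $\theta=\omega$, use Moore's colouring $o:[\omega_1]^2\to2$ [Mo, §5]. Given an uncountable disjoint family of $n$-element sets, an uncountable $J\subseteq\omega_1$ and $h:n\to2$, there are a member $\{\alpha_0<\dots<\alpha_{n-1}\}$ of the family and $\beta\in J$ above it with $o(\alpha_l,\beta)=h(l)$ for all $l<n$. For $i<j$, let $c(i,j)$ be the least $m$ with $o(\omega\cdot i+m,\omega\cdot j)=1$, or $0$ if there is none. To obtain (9), make the sizes $|a_\xi|$ constant and apply Moore's property to the sets $\{\omega\cdot i+m:i\in a_\xi,\ m\le k\}$ and the points $\omega\cdot j_\eta$.

Choose increasing infinite cardinals $\chi_i$, $i<\kappa$, cofinal in λ, and discrete sets $D_i\subseteq2^{\chi_i}$ of size $\chi_i$. Since $\lambda\le2^\theta$, the product $\prod_{i<\kappa}2^{\chi_i}$ has a dense set $\{e_k:k<\theta\}$. Let $X_j$ consist of the points $x$ of this product such that
$$x(j)\in D_j,\qquad x(i)=e_{c(i,j)}(i)\ \text{ for }i<j,\qquad x(i)=e_0(i)\ \text{ for }i>j.$$
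Each $X_j$ is discrete of size $\chi_j$. So $X=\bigcup_jX_j$ is zero-dimensional, with size and spread λ.

Suppose that $X$ has a right-separated sequence of length λ. Choose a subsequence $x_\xi\in X_{j_\xi}$, $\xi<\kappa$, with $j_\xi$ strictly increasing. Let $V_\xi$ be a basic open box around $x_\xi$ that omits all later terms, supported on a finite set $b_\xi\ni j_\xi$. After thinning out, we may assume that:

- the sets $b_\xi$ form a Δ-system whose root $r$ lies below every $j_\xi$;
- for $i\in r$, the colour $c(i,j_\xi)$ does not depend on ξ;
- a single point $e_k$ belongs to every $V_\xi$.

Apply (9) to the sets $a_\xi=b_\xi\setminus r$. We obtain $\xi<\eta$ such that $x_\eta$ agrees with $e_k$ on $a_\xi$. It also agrees with $x_\xi$ on $r$. Hence $x_\eta\in V_\xi$, a contradiction. ∎
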